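\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\hMod}{\widehat{\mathrm{Mod}}}

\begin{document}
\title[Universal equisingular unfoldings]{Universal equisingular unfoldings and moduli spaces of plane foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

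\begin{abstract}
For an arbitrary germ of holomorphic foliation in the plane, we extend Mattei's semi-universal equisingular unfolding to a universal unfolding over a contractible Stein manifold, the product of genus zero Teichm\"uller spaces with an affine space. Conjugacy classes are the orbits of a modular group.

We deduce that, for the action of the jet group on this family, quasi-transversality implies the generalized Flow-Box property. This answers a question of Mattei left open by Belotto da Silva and Panazzolo. If the foliation has no formal integrating factor, the family is a slice up to a finite group, and the moduli space is a Hausdorff complex orbifold. For generic foliations this orbifold classifies the whole topological class.
\end{abstract}

\maketitle

\section{Introduction}

Mattei's theorem on equisingular unfoldings \cite{Ma} is the analogue, for singularities of foliations, of Kuranishi's theorem. It describes by finitely many parameters the small deformations of a germ which keep its transverse dynamics. It does not say when two values of the parameter give the same foliation, and so it does not produce a moduli space. In this work we determine this equivalence relation, both locally and globally. Our starting point is a question of Mattei studied in \cite{BP}, which is recalled in subsection \ref{ssec:origin}.

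Let $F$ be a germ of holomorphic foliation of $(\C^2,0)$, defined by a one-form $\omega$ with an isolated zero. Dicritical components and saddle-nodes are allowed. We denote by $\pi:(M,D)\to(\C^2,0)$ its minimal reduction of singularities and by $\widetilde F$ the reduced foliation.

\subsection{Equisingular unfoldings}
An \emph{unfolding} $\cG$ over a connected complex manifold $P$ is a germ of codimension one foliation along a section of a submersion $N\to P$ with two-dimensional fibres. In local coordinates $(x,y,s)$ where the section is $\{x=y=0\}$, it is required to be defined by a form
\begin{equation}\label{eq:Omega}
\Omega=\omega_s+\sum_j h_j\,ds_j,\qquad \Omega\wedge d\Omega=0,
\end{equation}
whose part $\omega_s$ in $dx,dy$ vanishes exactly on the section. The foliations $G_s=\{\omega_s=0\}$ are the \emph{fibres} of $\cG$.

The unfolding is \emph{equisingular} if there is a sequence of blowings-up $(\cM,\cD)\to N$, whose centres are finite unramified coverings of $P$, with two properties. It induces the minimal reduction of every fibre, and near each point of $\cD$ the divisor and the foliation are the product of a fibre by $P$. Thus local triviality after reduction, the basic property used in \cite{Ma}, is part of the definition. Isomorphisms are always over $P$. A \emph{formal isomorphism} is an isomorphism of the completions along $\cD$.

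\begin{theorem}[Mattei, {\cite[Theorem 3.2.1]{Ma}}]
The germ $F$ has an equisingular unfolding over a smooth germ $(\C^\delta,0)$, with bijective Kodaira--Spencer map, from which every germ of equisingular unfolding of $F$ is induced.
\end{theorem}

If $F$ is non-dicritical, then $\delta=\sum(\nu-1)(\nu-2)/2$, where $\nu$ runs over the multiplicities at the centres of $\pi$. For an invariant component $D_i$ of $D$, let $n_i$ be the number of its points which are corners of $D$ or singular points of $\widetilde F$. Let $T_{0,n}$ be the Teichm\"uller space of the sphere with $n$ marked points.

\begin{theorem}\label{th:A}
Every germ $F$ is a fibre of an equisingular unfolding $\cF=(F_\tau)$ over a manifold
\[
\cT\simeq\prod_{n_i\ge4}T_{0,n_i}\times\C^{q},\qquad \dim\cT=\delta,
\]
with the following properties.
\begin{itemize}
\item[(a)] The germ of $\cF$ at any $\tau\in\cT$ is Mattei's unfolding of $F_\tau$.
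\item[(b)] Let $\cG$ be an equisingular unfolding over a simply connected manifold $P$, and let $\phi:G_{s_0}\to F_{\tau_0}$ be an analytic (resp.\ formal) conjugacy. There is a unique holomorphic map $\lambda:P\to\cT$, with $\lambda(s_0)=\tau_0$, such that $\phi$ extends to an analytic (resp.\ formal) isomorphism $\cG\to\lambda^*\cF$ near $s_0$. Moreover, $\cG$ and $\lambda^*\cF$ are analytically (resp.\ formally) isomorphic near every point of $P$.
\end{itemize}
\end{theorem}

The essential point is that $\lambda$ exists on the whole of $P$. If we take $\cG=\cF$, a conjugacy between two fibres, however small its domain, gives a global symmetry of $\cT$. The \emph{unfolding class} of $F$ is the set of germs joined to $F$ by a finite chain of equisingular unfoldings and analytic conjugacies.

\begin{corollary}\label{cor:Mod}
Every germ in the unfolding class of $F$ is analytically conjugate to a fibre of $\cF$. There are groups $\Mod\subset\hMod$ of biholomorphisms of $\cT$ whose orbits are, respectively, the analytic and the formal conjugacy classes of fibres.
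\end{corollary}

Both statements are proved in subsection \ref{ssec:mainA}.

\subsection{Slices and moduli spaces}
Let $\mathbf G_k$ be the algebraic group of pairs $g=(\phi,U)$, where $\phi$ is a $(k+1)$-jet of diffeomorphism of $(\C^2,0)$ and $U$ is a $k$-jet of unit. It acts on $k$-jets of one-forms by $g\cdot\omega=U\phi^*\omega$. Write $\cF$ in the form \eqref{eq:Omega} near a point $\tau_0$. For this action, the notions of \cite{BP} read as follows.

\begin{definition}
The family $\cF$ is \emph{quasi-transverse} at $\tau_0$ if there are an integer $k$ and a neighbourhood $W$ of $\tau_0$ such that, for $\tau\in W$ and $0\ne v\in T_\tau\cT$, the vector $j^k(\partial_v\omega_\tau)$ is not tangent to the orbit of $j^k\omega_\tau$.

It has the \emph{generalized Flow-Box property} at $\tau_0$ if there are $k$, $W$ and a neighbourhood $\mathcal U$ of the identity in $\mathbf G_k$ such that
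\[
\tau,\tau'\in W,\quad g\in\mathcal U,\quad g\cdot j^k\omega_{\tau'}=j^k\omega_\tau\qquad\Longrightarrow\qquad\tau=\tau'.
\]
\end{definition}

Two examples show what can go wrong.
\begin{enumerate}
\item Quasi-transversality is not enough for a general algebraic action. Let $t\in\C$ act on $\C^4$ by $x_2\mapsto x_2+tx_1$. The smooth surface $\{(a,b,b^2,b^3-a^4b)\}$ is quasi-transverse to the orbits, but $t=2a$ sends its point $(a,-a^2,a^4,0)$ to its point $(a,a^2,a^4,0)$. Compare with \cite[\S3.1]{BP}.
\item The form $d(x^5+y^5+sx^3y^3)$ is an equisingular unfolding. Its fibres with $s\neq0$ are conjugate to each other by homotheties. They are not conjugate to the fibre $s=0$, because the Tjurina numbers of the separatrices are $15$ and $16$. So $\cT/\Mod$ is not Hausdorff in this case.
\end{enumerate}

A \emph{formal integrating factor} of $F$ is a non-zero $H\in\C[[x,y]]$ such that $\omega/H$ is closed. There is none as soon as one holonomy group of $\widetilde F$ is non-abelian, since the stabilizer of a non-zero formal meromorphic one-form in one variable is abelian.

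\begin{theorem}\label{th:B}
For every germ $F$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\hMod$ is countable;
\item[(ii)] $\hMod$ acts properly discontinuously on $\cT$;
\item[(iii)] $\cF$ has the generalized Flow-Box property at every point;
\item[(iv)] $\cF$ has the generalized Flow-Box property at some point.
\end{itemize}
They hold if $\cF$ is quasi-transverse at some point. If $F$ has no formal integrating factor, then $\cF$ is quasi-transverse at every point.
\end{theorem}

Under these conditions we control all conjugacies, including those far from the identity.

\begin{theorem}[Slice Theorem]\label{th:C}
Assume the conditions of Theorem \ref{th:B}. For every $\tau_0\in\cT$, the stabilizers $\Gamma\subset\Mod$ and $\widehat\Gamma\subset\hMod$ of $\tau_0$ are finite. There are a $\widehat\Gamma$-invariant neighbourhood $W$ of $\tau_0$ and an integer $k$ such that, for $\tau,\tau'\in W$,
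\begin{gather*}
F_\tau,F_{\tau'}\text{ are analytically conjugate}\iff\tau'\in\Gamma\tau,\\
F_\tau,F_{\tau'}\text{ are formally conjugate}\iff\tau'\in\widehat\Gamma\tau\iff j^k\omega_{\tau}\in\mathbf G_k\cdot j^k\omega_{\tau'}.
\end{gather*}
The analytic classes in the unfolding class of $F$ form a connected Hausdorff complex orbifold $\cT/\Mod$ of dimension $\delta$. Every equisingular unfolding in this class has a holomorphic moduli map to $\cT/\Mod$.
\end{theorem}

These two results are proved in subsection \ref{ssec:mainB}. Call a non-reduced germ \emph{generic} if it is non-dicritical, its reduction has no saddle-node and no positive real Camacho--Sad index, and one of its holonomy groups is non-solvable. Topological equivalences are assumed to preserve the orientations of $\C^2$ and of the leaves. In subsection \ref{ssec:top} we use a theorem of Mar\'in, Mattei and Salem to obtain:

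\begin{corollary}\label{cor:top}
If $F$ is generic, the analytic classes of the generic germs which are topologically equivalent to $F$ form the connected Hausdorff orbifold $\cT/\Mod$. Its orbifold universal covering is contractible and Stein.
\end{corollary}

\subsection{Structure and notation}
The main technique is to rigidify an unfolding by auxiliary fibrations, and then to normalize its gluing data along a computation sequence in the sense of Laufer. After the first step on each component, every step is an interpolation problem on $\PP$ with a unique solution, so the base never has to be shrunk. The sequence is introduced in section \ref{sec:back}, and the normalization is carried out in section \ref{sec:univ}. In section \ref{sec:flow} we use that the graphs of the elements of $\hMod$ are globally defined. They are therefore irreducible components of one analytic set, and local finiteness of components gives proper discontinuity.

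Manifolds are germs along the divisors or subsets indicated, and so are their sheaves and cohomology groups. A cycle on $D$ and the corresponding cycle on $\cD$ are denoted by the same letter. We write $e_i=-D_i^2$.

\subsection{Origin of the problem}\label{ssec:origin}
Belotto da Silva and Panazzolo \cite[\S1.4]{BP} set out to prove that Mattei's unfolding is universal. The obstacle, raised by Mattei, was to pass from quasi-transversality to the Flow-Box property for an algebraic group action. They showed that no argument on Lie algebras alone can do this, and left the question open. The group is not written down in \cite{BP}; we take the natural one, $\mathbf G_k$. Uniqueness of the \emph{germ} of the classifying map is sometimes quoted as part of Mattei's theorem (for instance in \cite{CG}). It is the easy part, Lemma \ref{lem:unique} below, and follows Schlessinger's principle of lifting automorphisms \cite{Sch}.

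Global moduli spaces and normal forms were known for special reductions. Mar\'in \cite{Mar} treated generic germs of multiplicity two or three and certain homogeneous and quasi-homogeneous ones. Genzmer and Paul \cite{GP1,GP2} treated topologically quasi-homogeneous functions. Generic germs reduced by one blowing-up are studied in \cite{ORV}, and germs made regular by one blowing-up in \cite{CG}, which contains global universal unfoldings with $\delta=1$. Truong \cite{Tr} classified non-dicritical germs with irrational indices, up to conjugacies tangent to the identity, by means of an auxiliary foliation, and obtained finite determinacy results. The families of \cite{MMS,MMS2} concern the complementary problem of topological classification. For functions under right equivalence, Theorem \ref{th:C} has an analogue due to Hertling \cite{He}. Our gluing by suspensions is that of Lins Neto \cite{LN}, and the analogy between unfoldings and isomonodromic deformations is stressed in \cite{Ge}.

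\section{Background: Reduction of singularities}\label{sec:back}

A point of the exceptional divisor is \emph{final} in two cases. In the first, the foliation is regular and each branch of the divisor is invariant or transverse, at most one being transverse. In the second, all branches are invariant and the singularity is reduced: its linear part is not nilpotent, and the ratio of the eigenvalues is not a positive rational. The minimal reduction is obtained by blowing up the non-final points until none is left. These centres are intrinsic, so analytic conjugacies and isomorphisms lift to the reductions, and formal conjugacies lift to their completions. If $F$ is already reduced, then $\cT$ is a point and there is nothing to prove. We exclude this case.

The non-invariant components of $D$ are called \emph{dicritical}. A \emph{block} is a singular point of $\widetilde F$ or a dicritical component. Blocks are pairwise disjoint and contain all corners. If $D_i$ is invariant, let $C_i$ be the set of its $n_i$ points which lie in a block. They lie in distinct blocks, and $C_i\neq\emptyset$ by the Camacho--Sad formula.

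Let $\theta$ be the sheaf of vector fields tangent to both $\widetilde F$ and $D$. It is a line bundle, and its sections vanish on the blocks as vector fields. For $c\in C_i$, let $\mu_{i,c}\ge1$ be the order at $c$ of the restriction to $D_i$ of a generator of $\theta$. Then $\theta$ has degree $2-\sum_c\mu_{i,c}$ on an invariant $D_i$, and degree $0$ on a dicritical component.

Let $V$ be the vector field dual to $\omega$. A non-final point is singular or lies on a dicritical component, so each centre is a zero of the pull-back of $V$. Hence $V$ lifts to a section of $\theta$, whose divisor is an effective cycle $Z=\sum z_iD_i$. By Hartogs' theorem,
\begin{equation}\label{eq:theta}
\theta\simeq\cO(Z),\qquad H^0(M,\theta)=H^0(M\setminus D,\theta)=\C\{x,y\}\cdot V.
\end{equation}

We use three classical facts about $\pi$.
\begin{itemize}
\item[(F1)] If a line bundle $L$ has non-negative degree on every $D_i$, then $H^1(M,L)=0$ \cite[Theorem 12.1]{Li}. If $L\cdot D_i=d<0$, then $h^1(L)=h^1(L(-D_i))-d-1$. Consequently $h^1(L)$ depends only on the degrees of $L$ and the intersection matrix.
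\item[(F2)] Completion along $D$ does not change $H^1(M,L)$, and replaces $H^0(M,L)$ by its completion at the origin (theorem on formal functions).
\item[(F3)] Start from any component. As long as possible, add a component on which the current cycle has positive degree. All these degrees equal $1$, and the process ends at the fundamental cycle $A$, which has full support and satisfies $A\cdot D_i\le0$ for all $i$ \cite[\S4]{La}.
\end{itemize}

\begin{lemma}\label{lem:seq}
There is an infinite sequence of cycles $Y_0=0$, $Y_{j+1}=Y_j+E_j$, where each $E_j$ is a component of $D$ and every component occurs infinitely often, with $Y_r=Z$ for some $r$. Setting $d_j=(Z-Y_j)\cdot E_j$, it satisfies:
\begin{itemize}
\item[(i)] $d_j\le-1$ for $j<r$, and $d_j\ge-1$ for $j\ge r$;
\item[(ii)] if $E_j$ is invariant, then $(Z-Y_j)\cdot K\ge0$ for every dicritical $K$;
\item[(iii)] if $E_j$ is dicritical and $j<r$, then $d_j=-1$.
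\end{itemize}
\end{lemma}
\begin{proof}
While $Z-Y_j$ is effective and non-zero, it has negative degree on some component, and every such component lies in its support. Take one as $E_j$, a dicritical one whenever possible. This reaches $Z$ and ensures (ii). The degree of $Z-Y_j$ on a dicritical component starts at $0$. It decreases only at invariant steps, by at most one, and from a non-negative value. This gives (iii).

After $Y_r$, add $A$ infinitely many times, each time by the process (F3), again choosing dicritical components first. Then $Z-Y_j=-nA-A'$, where $A'$ is a partial sum of that process, and (i) and (ii) follow from (F3).
\end{proof}

By (F1) we have $H^1(\theta(-Y_r))=0$, and for $j<r$ there are exact sequences
\begin{equation}\label{eq:filt}
0\to H^1(\theta(-Y_{j+1}))\to H^1(\theta(-Y_j))\to H^1(E_j,\theta(-Y_j)|_{E_j})\to0.
\end{equation}

For an equisingular unfolding, $\theta$ denotes the sheaf of vertical vector fields on $\cM$ tangent to the foliation and to $\cD$. A \emph{lift} of a vector field $v$ on $P$ is a vector field which projects to $v$ and is tangent to the foliation and to $\cD$. Its flow preserves both. Lifts exist locally, and their differences are sections of $\theta$. This cocycle defines the \emph{Kodaira--Spencer map} $\kappa_s:T_sP\to H^1(M_s,\theta)$. In particular $\delta=h^1(M,\theta)$.

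\begin{lemma}\label{lem:ball}
Every point of the base of an equisingular unfolding lies in a ball $B$ over which:
\begin{itemize}
\item[(a)] the germ of $\cM$ along $\cD_i$ is the germ of $\cO_{\PP}(-e_i)\times B$ along the zero section;
\item[(b)] along each block, the manifold, the divisor and the foliation are a product.
\end{itemize}
Moreover, on the germ $(M,K)$ along a dicritical component, a line bundle of non-negative degree is generated by its global sections.
\end{lemma}
\begin{proof}
When $\cD_i$ is created, its neighbourhood is that of the zero section in $\cO(-1)\times B$. Blowing up a line bundle $L$ over $\PP\times B$ along a section $\sigma$ of $\PP\times B\to B$ replaces $L$ by $L(-\sigma)$ near the zero section. This proves (a).

Hence $H^1(\cO)=0$ on the germs of $M_s$ and of $\cM$ along a component of $D_s$, and line bundles on these germs are determined by their degree. This gives the last assertion. It also shows that $\theta$ is trivial along a dicritical $K$, so that $H^1(\theta)=0$ there. The coordinate vector fields of $B$ therefore have lifts along the whole of $K$, and their successive flows give (b). For a singular point, (b) holds by definition.
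\end{proof}

\begin{lemma}\label{lem:unique}
Let $\cF$ be an equisingular unfolding over a manifold $\cT$, with $\kappa_{\tau_0}$ injective. Let $\lambda,\lambda':(P,s_0)\to(\cT,\tau_0)$ be germs, and let $\Phi:\lambda^*\cF\to\lambda'^*\cF$ be an analytic or formal isomorphism which is the identity over $s_0$. Then $\lambda=\lambda'$.
\end{lemma}
\begin{proof}
We may assume $(P,s_0)=(\C,0)$. Cover the divisor over $\tau_0$ by product charts, with transition maps $g_{\alpha\beta}^\tau$ equal to the identity at $\tau_0$. In these charts,
\[
\Phi^s_\alpha\circ g_{\alpha\beta}^{\lambda(s)}=g_{\alpha\beta}^{\lambda'(s)}\circ\Phi^s_\beta.
\]
Suppose that $\Phi_\alpha^s=\mathrm{id}+s^m\xi_\alpha+O(s^{m+1})$ and $\lambda'-\lambda=s^mv+O(s^{m+1})$, as is the case for $m=1$. The image of $\partial_s$ by $\Phi_\alpha$ is a lift, so $\xi_\alpha$ is a section of $\theta$. The terms in $s^m$ give $\xi_\alpha-\xi_\beta=\partial_vg_{\alpha\beta}$. Thus $\kappa_{\tau_0}(v)=0$ and $v=0$.

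The $\xi_\alpha$ then glue to a global section $fV_0$, by \eqref{eq:theta} and (F2). Here $V_s$ is dual to $\omega_{\lambda(s)}$. The time one map of $-s^mfV_s$ is an automorphism of $\lambda^*\cF$. Composing $\Phi$ with it, we obtain the same situation with $m+1$ in place of $m$.
\end{proof}

\section{The global universal unfolding}\label{sec:univ}

\subsection{Framed models}
We use $(M,D,\widetilde F)$ as a reference.

\begin{definition}
A \emph{framed model} over $P$ is a foliated germ $(\cM,\cD)\to P$ which is locally a product at each point of $\cD$. The divisor $\cD=\bigcup\cD_i$ is proper over $P$, and its components and blocks are labelled by those of $D$, with the same incidences. It is equipped with:
\begin{itemize}
\item for each block $K$, an isomorphism $\psi_K$ over $P$ from the germ of $(M,D,\widetilde F)\times P$ along $K\times P$ onto the germ of the model along the corresponding block, respecting the labels;
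\item for each invariant $D_i$, a germ $u_i:(\cM,\cD_i)\to\PP$ which induces an isomorphism $\cD_i\to\PP\times P$.
\end{itemize}
The \emph{data} of the model are the germs $u_{i,c}=u_i\circ\psi_K$ along $\{c\}\times P$, for $c\in C_i\cap K$. A collection of such germs is \emph{admissible} if, for every $s$ and $i$, each $u_{i,c}(\cdot,s)$ restricts to a local biholomorphism on $(D_i,c)$ and the points $u_{i,c}(c,s)$, $c\in C_i$, are distinct.
\end{definition}

\emph{Formal} framed models are defined in the same way. The structure sheaf is replaced by its completion along $\cD$, and $u_i$ is defined on the completion along $\cD_i$. The data are then power series in an equation of $D_i$, with coefficients holomorphic on a common neighbourhood of $\{c\}\times P$ in $D_i\times P$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $P$ be contractible. Consider admissible data over $P$ whose value at $s_0$ is the data of a framed model $M_0$ over a point. In both the analytic and the formal category:
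\begin{itemize}
\item[(a)] There is a framed model over $P$ with these data and with fibre $M_0$ over $s_0$. It is unique up to a framed isomorphism equal to the identity on $M_0$.
\end{itemize}
Assume further that $M_0$ is (the completion of) the minimal reduction of a germ, with the same intersection matrix as $M$.
\begin{itemize}
\item[(b)] In the analytic case, the model is the reduction of an equisingular unfolding.
\item[(c)] If $P$ is Stein and $\cJ$ is the ideal of a closed submanifold of $P$, then $H^1(\cD,\cJ\theta(-Z))=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By a \emph{suspension} over a manifold $S$ we mean a germ of manifold along the hypersurface $S$, with a retraction onto $S$ and a regular foliation having $S$ as a leaf. Locally it is $S\times(\C,0)$, and its automorphisms are locally constant maps to $\mathrm{Diff}(\C,0)$, or to the formal version of this group. Suspensions are therefore flat bundles with discrete structure group, and restriction along a homotopy equivalence is an equivalence of categories.

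Let $S_i\subset\PP\times P$ be the complement of the graphs of the maps $s\mapsto u_{i,c}(c,s)$. Let $A_{i,c}\subset S_i$ be small disjoint punctured tubular neighbourhoods of these graphs. The map $(u_{i,c},s)$ turns the part of $(M,\widetilde F)\times P$ along a punctured neighbourhood of $\{c\}\times P$ in $D_i\times P$ into a suspension over $A_{i,c}$. A framed model with the given data is the same thing as a suspension over each $S_i$, with retraction $(u_i,s)$, together with isomorphisms to these given suspensions over the $A_{i,c}$. Indeed, the model is recovered by gluing the suspensions to the germs along $K\times P$. There are no triple overlaps, and the glued divisor is Hausdorff and proper over $P$.

The spaces $S_i$ and $A_{i,c}$ are locally trivial topological fibrations over the contractible $P$. The inclusions of their fibres over $s_0$ are homotopy equivalences, and (a) follows.

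(b) Self-intersection numbers do not depend on $s$. By \cite{FN}, a divisor which is a $\PP$-bundle, with normal bundle of degree $-1$ on the fibres, can be blown down to a smooth centre. We blow down the $\cD_i$ successively, as in $M_0$, and obtain $N\to P$. The foliation extends across the section, which has codimension two. Each fibre of the model is a minimal reduction. Indeed, a component $D_i$ with $e_i=1$ contracts to a final point exactly when it is invariant, $n_i\le2$ and all $\mu_{i,c}=1$, and this does not depend on $s$.

(c) In the analytic case, $\theta(-Z)$ is the pull-back of a line bundle on $N$, by \eqref{eq:theta}. The direct images of $\cO_\cM$ are $\cO_N$ in degree $0$ and zero in degree $1$, and the section has a basis of Stein neighbourhoods in $N$. By Cartan's Theorem B, $H^1(\theta(-Z))=0$ and the sections of $\theta(-Z)$ over the submanifold extend. This gives (c).

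In the formal case, filter by the sheaves $\cJ\theta(-Y_j)$, $j\ge r$. Each quotient is the tensor product of $\cJ$ with a line bundle on $\PP\times P$ of degree $d_j\ge-1$ on the fibres, so its $H^1$ vanishes. On a Stein covering of $\cD$, a cocycle can then be solved order by order.
\end{proof}

In a framed model, a vector field $v$ on $P$ has preferred local lifts. Near a block we take the product lift $v_K$ given by $\psi_K$. Over $S_i$ we take the lift $v_i$ with $v_i(u_i)=0$. Over $A_{i,c}$, the difference $\xi_{i,c}=v_K-v_i$ is the section of $\theta$ determined by
\begin{equation}\label{eq:KS}
\xi_{i,c}(u_{i,c})=\partial_v u_{i,c}.
\end{equation}

\subsection{Construction of the family}
For each invariant $D_i$, choose a point $c_i\in C_i$. By Lemma \ref{lem:ball}(a), choose also a germ $u_i^0:(M,D_i)\to\PP$ which is an isomorphism on $D_i$, with $u_i^0(c_i)=\infty$. Together with $\psi_K=\mathrm{id}$, this frames $M$. We write data in the charts
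\[
w_{i,c}=u_{i,c}-u_i^0(c)\quad(c\ne c_i),\qquad w_{i,c_i}=1/u_{i,c_i}.
\]
When a pair $(i,c)$ is under discussion, $(x,y)$ denotes coordinates of $M$ at $c$ in which $D_i=\{y=0\}$ and the data of $M$ is $w_{i,c}=x$.

For $a\ge0$, let $j$ be the step at which $E_j=D_i$ and $D_i$ has coefficient $a$ in $Y_j$. Let $L_{i,a}=T_{D_i}\otimes\cO(-aD_i)|_{D_i}$, a line bundle of degree $2+ae_i$. Taking the leading term along $D_i$ gives an isomorphism
\begin{equation}\label{eq:lead}
\theta(-Y_j)|_{D_i}\simeq L_{i,a}\Big(-\sum_{c\in C_i} m_c\,c\Big).
\end{equation}
Here $m_c=m_{i,c}(a)\ge1$ is the sum of $\mu_{i,c}$ and of the coefficient in $Y_j$ of the other component through $c$, if there is one. Thus $\sum m_c=2+ae_i-d_j$. By Lemma \ref{lem:seq}(i), we can choose integers $l_c=l_{i,c}(a)\ge0$ with
\[
\sum_{c\in C_i}l_c=3+ae_i,\qquad l_c\le m_c\ \text{ if }j<r,\qquad l_c\ge m_c\ \text{ if }j\ge r.
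\]
For $a=0$ we also require that $l_{c_i}\ge1$, and that $\min(3,n_i)$ of the $l_c$ be non-zero. By Hermite interpolation,
\begin{equation}\label{eq:hermite}
H^0(D_i,L_{i,a})\longrightarrow\bigoplus_{c}(L_{i,a})_c/x^{l_c}(L_{i,a})_c\quad\text{is bijective.}
\end{equation}
This holds whatever the position of the points $c$ on $\PP$.

Consider the data
\begin{equation}\label{eq:normal}
w^t_{i,c}=x+\sum_{a\ge0}\ \sum_{l_{i,c}(a)\le b<m_{i,c}(a)}t_{i,c,a,b}\,x^by^a.
\end{equation}
An invariant step $j<r$ contributes $-d_j-1$ parameters, and the other steps contribute none. By \eqref{eq:filt} and Lemma \ref{lem:seq}(iii), there are $\delta$ parameters in all.

Admissibility imposes two conditions. First, $t_{i,c,0,1}\ne-1$ whenever this parameter occurs. Second, the parameters $t_{i,c,0,0}$ occur only if $n_i\ge4$; they move $n_i-3$ of the points, which must stay distinct from each other and from the three fixed ones. Hence the admissible $t$ form a manifold
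\[
\mathcal N\simeq\prod_{n_i\ge4}M_{0,n_i}\times(\C^*)^{q'}\times\C^{q''},
\]
where $M_{0,n}$ is the moduli space of $n$ ordered points on $\PP$.

Let $\cT$ be the universal covering of $\mathcal N$, based at $t=0$. It has the form stated in Theorem \ref{th:A}, so it is contractible and Stein. Let $\cF$ be the equisingular unfolding over $\cT$ which Lemma \ref{lem:glue} associates to $M$ and to \eqref{eq:normal}.

\begin{proposition}\label{prop:KS}
The Kodaira--Spencer map of $\cF$ is bijective at every point.
\end{proposition}
\begin{proof}
The statements \eqref{eq:filt}, \eqref{eq:lead} and \eqref{eq:hermite} hold on every fibre $M_\tau$, with the same integers. Fix an invariant step $j<r$, corresponding to $(i,a)$. By \eqref{eq:KS}, the cocycle of $\partial/\partial t_{i,c,a,b}$ is supported on $A_{i,c}$, where it sends $w_{i,c}$ to $x^by^a$. Since $A_{i,c}$ meets no other component, it is a cocycle of $\theta(-Y_j)$. Its leading term is a germ of section of $L_{i,a}$ of order exactly $b$ at $c$.

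By \eqref{eq:lead}, the last group in \eqref{eq:filt} is the quotient of $\bigoplus_c(L_{i,a})_c/x^{m_c}(L_{i,a})_c$ by $H^0(L_{i,a})$. By \eqref{eq:hermite}, the above germs with $l_c\le b<m_c$ form a basis of this quotient. We conclude by descending induction in \eqref{eq:filt}.
\end{proof}

\subsection{Normalization}
In the next statement the ball is fixed first, and $s_0$ and $\phi$ are arbitrary.

\begin{proposition}\label{prop:normal}
Let $\cG$ be an equisingular unfolding over a ball $B$ as in Lemma \ref{lem:ball}. Let $s_0\in B$, and let $\phi:G_{s_0}\to F_{\tau_0}$ be an analytic (resp.\ formal) conjugacy. There are a holomorphic map $\lambda:B\to\cT$, with $\lambda(s_0)=\tau_0$, and an analytic (resp.\ formal) isomorphism $\cG\to\lambda^*\cF$ over $B$ which extends $\phi$.
\end{proposition}
\begin{proof}
Transport the framing of $F_{\tau_0}$ to $G_{s_0}$ by $\phi$. Extend it over $B$ by the product structures of Lemma \ref{lem:ball}, using (a) for the $u_i$ and (b) for the $\psi_K$.

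\medskip\noindent
\textbf{Claim.} For every $j$, the framing can be changed over $B$, without changing it over $s_0$, so that each $w_{i,c}$ has the form \eqref{eq:normal} modulo $y^{a_i}$, with coefficients holomorphic on $B$. Here $a_i$ is the coefficient of $D_i$ in $Y_j$, and there is no condition if $a_i=0$.

\medskip
Assume this for $j$. If $E_j$ is dicritical, there is nothing to do. Otherwise let $E_j=D_i$ and $a=a_i$. We must remove from $w_{i,c}-x$ the monomials $x^by^a$ with $b<l_c$ or $b\ge m_c$.

\smallskip\noindent
\emph{Monomials with $b<l_c$: changing $u_i$.}
If $a=0$, then $\sum l_c=3$. For each $s$, there is a unique M\"obius transformation whose composite with $u_{i,c}|_{D_i}$ agrees with $u_i^0|_{D_i}$ modulo $x^{l_c}$ at every $c$. It depends holomorphically on $s$, and we compose $u_i$ with it. Now $c_i$ is sent to $\infty$, so all the $w_{i,c}$ are finite at $c$.

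If $a>0$, then by \eqref{eq:hermite} there is a unique section $\sigma_s$ of $L_{i,a}$ over the fibre at $s$ whose addition to $u_i$ cancels these monomials. It depends holomorphically on $s\in B$. The multiplication map
\[
\mathfrak{sl}_2\otimes H^0(\PP,\cO(ae_i))\longrightarrow H^0(\PP,T_{\PP}(ae_i))
\]
is onto. By Lemma \ref{lem:ball}(a), sections of $\cO(ae_i)$ extend to functions on $(\cM,\cD_i)$ vanishing to order $a$. Fixing a linear right inverse, we get a map $f:(\cM,\cD_i)\to\mathfrak{sl}_2$ which vanishes to order $a$ and has leading term $\sigma$. We replace $u_i$ by $\exp(f)\cdot u_i$.

In both cases, neither the terms of lower order in $y$ nor the data of the other components are changed.

\smallskip\noindent
\emph{Monomials with $b\ge m_c$: changing $\psi_K$.}
Let $K$ be the block through $c$. On $(M,K)$ there is a section of $\theta(-Y_j)$ which generates this sheaf at $c$. There is also a function $\tilde x$ which vanishes on $K$ and restricts to a coordinate on $(D_i,c)$. This is clear if $K$ is a point. If $K$ is dicritical, it follows from Lemma \ref{lem:seq}(ii) and from the last assertion of Lemma \ref{lem:ball}, applied to $\theta(-Y_j)$ and $\cO(-K)$.

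Multiply this section by functions of $(\tilde x,s)$. By \eqref{eq:lead}, every germ
\begin{equation}\label{eq:field}
f(x,s)\,x^{m_c}y^a\partial_x
\end{equation}
along $\{c\}\times B$ is then the leading term of a section of $\theta(-Y_j)$ defined along the whole of $K\times B$, and depending linearly on $f$. Such a vector field vanishes on $K\times B$, so its flow is defined near $K\times B$ for any bounded time. The flow preserves the divisor and the foliation, and it is the identity modulo the ideal of $Y_j$. The same is true if $f$ depends on time. Composing $\psi_K$ with such a flow therefore keeps all the previous normalizations, on all components.

If $a>0$, the time one map adds $fx^{m_c}y^a\,\partial_xw_{i,c}$ to $w_{i,c}$ modulo $y^{a+1}$. Since $\partial_xw_{i,c}$ is a unit, a unique $f$ removes the monomials with $b\ge m_c$.

If $a=0$, let $p_s(x)$ be the polynomial of the form \eqref{eq:normal}, restricted to $y=0$, which agrees with $w_{i,c}|_{D_i}$ modulo $x^{m_c}$. It is a local biholomorphism, and $g_s=(w_{i,c}|_{D_i})^{-1}\circ p_s$ is the identity modulo $x^{m_c}$. As $B$ is simply connected, we can write $g_s=e^{\ell(s)}(x+\rho_s(x))$, with $\rho_s=O(x^2)$ and $\ell(s_0)=0$. The isotopy $e^{\epsilon\ell}(x+\epsilon\rho_s)$, $0\le\epsilon\le1$, is generated by a time-dependent field of the form \eqref{eq:field}. Composing $\psi_K$ with the corresponding time one map replaces $w_{i,c}|_{D_i}$ by $p_s$.

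Over $s_0$ the data are already of the form \eqref{eq:normal}, so all these changes are trivial there. This proves the Claim.

\medskip
Apply the Claim with $Y_j\ge Z+D$. Then $w_{i,c}\equiv w_{i,c}^{t(s)}$ modulo $y^{z_i+1}$. Admissibility depends only on the restrictions to the $D_i$, so $t$ maps $B$ into $\mathcal N$. Let $\lambda:B\to\cT$ be its lift with $\lambda(s_0)=\tau_0$. The data
\[
(1-\epsilon)\,w_{i,c}+\epsilon\,w_{i,c}^{t(s)},\qquad(s,\epsilon)\in B\times\C,
\]
are admissible. By Lemma \ref{lem:glue}(a) they define a framed model. By the uniqueness in that lemma, it restricts to $\cG$ over $\epsilon=0$, to $\lambda^*\cF$ over $\epsilon=1$, and to the constant family over $s=s_0$.

Let $\cJ$ be the ideal of $\{s=s_0\}$. By \eqref{eq:KS}, the preferred lifts of $\partial_\epsilon$ differ by sections of $\cJ\theta(-Z)$. By Lemma \ref{lem:glue}(c), they can be corrected to a global lift which is the product lift over $s=s_0$. This lift is tangent to $\cD$, which is proper over the base, so its time one map is defined along all of $\cD|_{\epsilon=0}$. It is the required isomorphism.
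\end{proof}

\subsection{Main result}\label{ssec:mainA}
\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\Lambda$ be the sheaf on $P$ of holomorphic maps $\lambda$ to $\cT$ such that $\lambda^*\cF$ is locally analytically (resp.\ formally) isomorphic to $\cG$. Let $B$ be a ball as in Lemma \ref{lem:ball}, and let $s\in B$. A germ in $\Lambda_s$ comes with a conjugacy over $s$. Proposition \ref{prop:normal} extends this conjugacy over $B$, and by Proposition \ref{prop:KS} and Lemma \ref{lem:unique} the resulting map has the given germ. So $\Lambda(B)\to\Lambda_s$ is onto. It is injective by the identity theorem.

Hence $\Lambda$ is locally constant, and it is constant because $P$ is simply connected. By the same three statements, $\phi$ determines a unique germ in $\Lambda_{s_0}$. This proves (b). For (a), apply (b) to Mattei's unfolding of $F_\tau$. Both Kodaira--Spencer maps are bijective, so $\lambda$ is a local biholomorphism.
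\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Mod}]
The first assertion follows from (b), after passing to the universal coverings of the bases. Let $\Mod$ (resp.\ $\hMod$) be the set of holomorphic maps $\gamma:\cT\to\cT$ such that $\gamma^*\cF$ is locally analytically (resp.\ formally) isomorphic to $\cF$. It is closed under composition. By (b), every conjugacy $\phi:F_\tau\to F_{\tau'}$ defines an element $\gamma_\phi$ with $\gamma_\phi(\tau)=\tau'$, and every element has this form. By uniqueness, $\gamma_{\phi^{-1}}$ is the inverse of $\gamma_\phi$.
\end{proof}

\section{Generalized Flow-Box property for equisingular unfoldings}\label{sec:flow}

We assume $\delta>0$, since otherwise $\cT$ is a point. The letters $W,W'$ denote open subsets of $\cT$ over which $\cF$ is written as in \eqref{eq:Omega}.

\subsection{Background on constructible sets}
A subset of a complex manifold is \emph{constructible} if it is a finite union of differences of closed analytic sets. Its closure is analytic, and it contains a dense open subset of its closure.

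\begin{lemma}\label{lem:baire}
Let $\Sigma_1\supset\Sigma_2\supset\cdots$ be constructible sets, and let $O$ be a relatively compact open set. For large $k$, the analytic set $\overline{\Sigma_k}\cap O$ does not depend on $k$, and $O\cap\bigcap_j\Sigma_j$ is residual in it. In particular, $\Sigma_k\cap O\subset\overline{\bigcap_j\Sigma_j}$ for large $k$.
\end{lemma}
\begin{proof}
A decreasing sequence of closed analytic sets is stationary on relatively compact sets. Each $\Sigma_j$ contains a dense open subset of the limit, and Baire's theorem applies.
\end{proof}

\begin{remark}\label{rk:jets}
By Chevalley's theorem, the set
\[
R_k=\{(\tau,\tau')\in W\times W':\ j^k\omega_\tau\in\mathbf G_k\cdot j^k\omega_{\tau'}\}
\]
is constructible. For $k\ge\ell$, so is the set $R_{k,\ell}\subset W\times W'\times\mathbf G_\ell$ of triples $(\tau,\tau',g)$ where $g$ is the truncation of an element of $\mathbf G_k$ sending $j^k\omega_{\tau'}$ to $j^k\omega_\tau$.

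For fixed $(\tau,\tau')\in R_k$, these elements form a coset of an algebraic subgroup of $\mathbf G_k$. Their images in $\mathbf G_\ell$ are Zariski closed and decrease with $k$, so they stabilize, and the stable images map onto each other as $\ell$ varies. Hence $\bigcap_kR_{k,\ell}$ consists of truncations of formal conjugacies, and $\bigcap_kR_k$ is the relation of formal conjugacy. By Corollary \ref{cor:Mod}, the latter is the union of the graphs of the elements of $\hMod$.
\end{remark}

\subsection{Quasi-transversality}
Let $J_\tau$ be the ideal generated by the two coefficients of $\omega_\tau$. These coefficients form a regular sequence and vanish only on the section. So the spaces $Q_\tau=\C\{x,y\}/J_\tau$ are the fibres of a holomorphic vector bundle $Q$ over $W$. For $v\in T_\tau\cT$, let $h_v=\sum v_jh_j(\cdot,\tau)$.

\begin{lemma}\label{lem:inj}
The map $T_\tau\cT\to Q_\tau$, $v\mapsto[h_v]$, is injective.
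\end{lemma}
\begin{proof}
We have $h_v\in J_\tau$ if and only if $\Omega(v-\eta)=0$ along the fibre, for some holomorphic vector field $\eta$ of the fibre. By Hartogs' theorem, this happens if and only if the local lifts of $v$ along $M_\tau$ can be glued after corrections by sections of $\theta$ with poles on $D$. So $\kappa_\tau$ identifies the kernel of our map with the kernel of $H^1(\theta)\to H^1(\theta(*D))$.

By \eqref{eq:theta}, this last kernel is $\varinjlim_YH^0(Y,\theta(Y)|_Y)$, where $Y$ runs over the effective cycles. By Serre duality on $Y$ and (F2), it is dual to $H^1(M_\tau,\Omega^2_{M_\tau}\otimes\theta^{-1})$. By (F1), its dimension does not depend on $\tau$.

The kernels therefore form a sub-bundle of $TW$. If it is non-zero, restrict $\cF$ to an integral curve of a non-vanishing section. Then $\Omega=\omega_s+h\,ds$, and $h$ defines the zero section of $Q$. So $h=\omega_s(\eta_s)$ with $\eta_s$ holomorphic in $s$. The flow of $\partial_s-\eta_s$ trivializes the restricted unfolding, and this trivialization lifts to the reduction. This contradicts Proposition \ref{prop:KS}.
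\end{proof}

\begin{lemma}\label{lem:factor}
If one fibre of $\cF$ has a formal integrating factor, then every fibre has one.
\end{lemma}
\begin{proof}
Let $H$ be one for $F_\tau$, and let $\alpha=\pi^*(\omega_\tau/H)$. Outside the blocks, let $z$ be a local submersive first integral vanishing on $D$. As $\alpha$ is closed, $\alpha=f(z)\,dz$ with $f\in\C((z))$. Thus $\alpha$ is a flat section of the bundle with fibre $\C((z))\,dz$ associated to the suspension. As in Lemma \ref{lem:glue}(a), it extends uniquely over $S_i$. Near the blocks, extend $\alpha$ by the product structures $\psi_K$. The two extensions agree on the connected set $A_{i,c}$, because they agree over $\tau$.

On any other fibre $M_{\tau'}$ we get a closed formal meromorphic form $\alpha'$ which defines the foliation. Near each point, it is the pull-back of $\alpha$ by a local isomorphism which respects the foliations and the labelled components. The forms $\pi^*\omega_\tau$ and $\pi^*\omega_{\tau'}$ vanish to the same order along corresponding components, since these orders are determined by $Z$ and the canonical cycle. Hence $\pi^*\omega_{\tau'}/\alpha'$ has no pole. By (F2), it is a formal integrating factor of $F_{\tau'}$.
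\end{proof}

\begin{proposition}\label{prop:QT}
If $F$ has no formal integrating factor, then $\cF$ is quasi-transverse at every point.
\end{proposition}
\begin{proof}
Let $\Sigma_k\subset\mathbb P(TW)$ be the constructible set of the $(\tau,[v])$ such that $j^k(\partial_v\omega_\tau)$ is tangent to the orbit. By Lemma \ref{lem:baire}, it is enough to show that $\bigcap\Sigma_k$ is empty.

Let $(\tau,[v])$ lie in every $\Sigma_k$, and write $\omega=\omega_\tau$. The linear equation $\partial_v\omega=\mathcal L_\eta\omega+f\omega$ in $(\eta,f)$ is solvable to every order, so it has a formal solution. Set $\nabla h=\omega\wedge dh+h\,d\omega$. The integrability of $\Omega$ and Cartan's formula give
\[
\omega\wedge\partial_v\omega=\nabla h_v,\qquad\omega\wedge\mathcal L_\eta\omega=\nabla(\omega(\eta)).
\]
So $H=h_v-\omega(\eta)$ satisfies $\nabla H=0$. If $H\ne0$, this says that $\omega/H$ is closed, against Lemma \ref{lem:factor}. If $H=0$, then $[h_v]=0$, against Lemma \ref{lem:inj}.
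\end{proof}

\subsection{Main results}\label{ssec:mainB}
We use the following observation twice. The graph of $\gamma\in\hMod$ meets $W\times W'$ in a \emph{closed} submanifold of dimension $\delta$. If it lies in an analytic subset of dimension at most $\delta$, it is therefore a union of irreducible components of this subset. By the identity theorem, two different graphs have no component in common.

\begin{proof}[Proof of Theorem \ref{th:B}]
The last assertion is Proposition \ref{prop:QT}.

\medskip\noindent
\emph{Quasi-transversality at a point, or (iv), implies (i).}
Take $k$ and $W$ from the definition. The set of $\tau\in W$ such that $j^k\omega_\tau$ lies in a given orbit is discrete. In the first case, this is because it is a locally closed analytic set with trivial tangent spaces. In the second, it is because $\mathcal U\cdot j^k\omega_\tau$ is a neighbourhood of $j^k\omega_\tau$ in its orbit.

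Hence, for every $W'$, the closure of $R_k\subset W\times W'$ has dimension at most $\delta$. By the observation, only countably many graphs meet $W\times W'$. Countably many sets $W'$ cover $\cT$, so $\hMod$ is countable.

\medskip\noindent
\emph{(i) implies (ii).}
Let $O$ be open and relatively compact in $W\times W'$, and let $R$ be the stable value of $\overline{R_k}\cap O$. By Lemma \ref{lem:baire} and Remark \ref{rk:jets}, a countable union of graphs is residual in $R$. By Baire's theorem, $\dim R\le\delta$. The irreducible components of $R$ are locally finite, so only finitely many graphs meet a given compact subset of $O$. This is (ii).

\medskip\noindent
\emph{(ii) implies (iii).}
The stabilizer $\widehat\Gamma$ of $\tau_0$ is finite. Choose a $\widehat\Gamma$-invariant neighbourhood $W=W'$ of $\tau_0$ such that
\begin{equation}\label{eq:W}
\gamma\in\hMod,\quad\gamma W\cap W\ne\emptyset\quad\Longrightarrow\quad\gamma\in\widehat\Gamma.
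\end{equation}
Let $g=(\phi,U)$ be a formal pair with $U\phi^*\omega_{\tau'}=\omega_\tau$, where $\tau,\tau'\in W$. By Theorem \ref{th:A}, $\phi$ extends to a formal map $\Phi=(\phi_\sigma,\gamma(\sigma))$, for $\sigma$ near $\tau$, such that $\Omega$ is a unit times $\Phi^*\Omega$. Here $\gamma\in\widehat\Gamma$, and the unit equals $U$ over $\tau$. Evaluating on $v\in T_\tau\cT$ gives
\[
h_v=U\,(h_{d\gamma(v)}\circ\phi)+U\,(\omega_{\tau'}\circ\phi)(\partial_v\phi_\sigma).
\]
The last term lies in the completion of $J_\tau$. Therefore
\begin{equation}\label{eq:star}
\tau'=\gamma(\tau),\qquad[h_v]=[U\,(h_{d\gamma(v)}\circ\phi)]\ \text{ in }Q_\tau,\ \text{ for all }v\in T_\tau\cT.
\end{equation}
Let $\ell$ be the rank of $Q$. Then $(x,y)^\ell\subset J_\tau$, so \eqref{eq:star} depends only on the image of $g$ in $\mathbf G_\ell$. It defines a closed subset $X_\gamma$ of $W\times W\times\mathbf G_\ell$, and we have shown that $\bigcap_kR_{k,\ell}\subset\bigcup_{\gamma\in\widehat\Gamma}X_\gamma$.

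If $(\tau_0,\tau_0,\mathrm{id})\in X_\gamma$, then $d\gamma_{\tau_0}=\mathrm{id}$ by Lemma \ref{lem:inj}. As $\gamma$ has finite order, $\gamma=\mathrm{id}$. So $(\tau_0,\tau_0,\mathrm{id})$ has a relatively compact neighbourhood $O$ which meets no $X_\gamma$ with $\gamma\ne\mathrm{id}$. By Lemma \ref{lem:baire}, $R_{k,\ell}\cap O\subset X_{\mathrm{id}}\subset\{\tau=\tau'\}$ for large $k$. This is the generalized Flow-Box property at $\tau_0$.

Finally, (iii) implies (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Take $W$ as in \eqref{eq:W}. The descriptions of analytic and formal conjugacy by $\Gamma$ and $\widehat\Gamma$ follow from Corollary \ref{cor:Mod}. In particular $\bigcap_jR_j$ is closed in $W\times W$. By Lemma \ref{lem:baire}, it equals $R_k$ for large $k$, after shrinking $W$. The quotient of a complex manifold by a properly discontinuous group is a Hausdorff complex orbifold \cite{Ca}. The moduli map of an unfolding is locally the composite of a map $\lambda$ with $\cT\to\cT/\Mod$, so it is holomorphic.
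\end{proof}

\subsection{Topological classes}\label{ssec:top}
\begin{proposition}\label{prop:top}
A germ $G$, with reduction $(M',D')$, belongs to the unfolding class of $F$ if and only if there is a germ of homeomorphism $h:(M,D)\to(M',D')$ which conjugates the reduced foliations and is holomorphic near the blocks.
\end{proposition}
\begin{proof}
Along a path in $\cT$, glue the preferred lifts by a partition of unity, keeping the product lifts near the blocks. The flow of the resulting real vector field gives $h$.

Conversely, frame $M'$ by $\psi_K=h$ and by maps $u_i'$ with $u_i'(h(c_i))=\infty$. The maps $f_i^0=u_i^0|_{D_i}$ and $f_i'=u_i'\circ h|_{D_i}$ are orientation preserving homeomorphisms $D_i\to\PP$ which send $c_i$ to $\infty$. They are isotopic through such maps. After a small perturbation, we may assume that the trajectory of each $c\in C_i$ is a polynomial path $p_c(\epsilon)$, $0\le\epsilon\le1$, in the chart used for $w_{i,c}$. Write the data of $M'$ as $p_c(1)+e^{\ell_c}(x+\rho_c)$, with $\rho_c\in(x^2,y)$. The data
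\[
w^\epsilon_{i,c}=p_c(\epsilon)+e^{\epsilon\ell_c}(x+\epsilon\rho_c)
\]
are admissible over a convex neighbourhood of $[0,1]$ in $\C$. By Lemma \ref{lem:glue} they define an equisingular unfolding of $F$.

By isotopy extension, there is an isotopy $f_i^\epsilon$, starting at $f_i^0$, which agrees with $u_{i,c}^\epsilon$ near each $c$. Its end $f_i^1$ is isotopic to $f_i'$ relative to $C_i$. So, up to an isotopy fixed near $C_i$, the two maps differ by Dehn twists around the points of $C_i$ \cite[\S3.6]{FM}. We remove these twists by adding integer multiples of $2\pi\sqrt{-1}$ to the $\ell_c$.

The suspension of the fibre $\epsilon=1$, with its identifications near the punctures, is the push-forward of that of $F$ by $f_i^1$. The map $h$ is holomorphic near $C_i$, hence transversely holomorphic along the leaf $D_i\setminus C_i$. So the suspension of $G$, with its identifications, is the push-forward by $f_i'$. These two push-forwards are isomorphic, and the data are the same. By the description of framed models in the proof of Lemma \ref{lem:glue}(a), the fibre $\epsilon=1$ is $G$.
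\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
We use the following special case of \cite[Theorem A]{MMS}, which extends \cite{MM}: if two generic germs are topologically equivalent, then their reduced foliations are conjugate by a germ of homeomorphism along the exceptional divisors which is holomorphic at the singular points. By Proposition \ref{prop:top}, the generic germs topologically equivalent to $F$ are then exactly the germs of its unfolding class. A generic germ has a non-abelian holonomy group, hence no formal integrating factor. Theorems \ref{th:B} and \ref{th:C} apply.
\end{proof}

\end{document}
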